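\documentclass[11pt]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{A divisibility dichotomy for cancellative hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent An $r$-graph is $t$-cancellative if the symmetric difference of two edges is never covered by $t$ further edges. Let $C_t(n,r)$ be the largest size of such an $r$-graph on $n$ vertices, and put $m=\lfloor t/2\rfloor+1$ and $k=\lceil r/m\rceil$. It is known that $C_t(n,r)=O(n^k)$. Liu, Shangguan and Zhang proved that if $t$ is even and $m$ divides $r$, then $C_t(n,r)$ is asymptotic to the largest size of an $m$-cover-free $r$-graph. We show that, for all $t\ge2$ and $r>m$, this is the only such case: for all other parameters $C_t(n,r)$ is smaller by at least a constant factor.

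We also determine the degenerate Tur\'an density, for all $t\ge2$ and $r>m$, among algebraic $r$-graphs, that is, those defined over finite fields by formulas of bounded length. If $t$ is even and $m$ divides $r$, then explicit algebraic constructions come arbitrarily close to the optimal constant. Otherwise every algebraic construction falls short of $n^k$ by a power of $n$.
\end{abstract}

\section{Introduction}

\noindent A degenerate Tur\'an problem is usually solved in two stages. One first finds the exponent $\alpha$ for which the extremal number grows like $n^\alpha$, and then the leading constant, called the {\it degenerate Tur\'an density}. Lower bounds of the right order come mainly from two sources: near-optimal packings, and equations over finite fields. This paper finds the exact range of parameters in which each source matches the natural upper bound for cancellative hypergraphs.

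An $r$-uniform hypergraph ($r$-graph) is
\begin{itemize}
\item {\it $t$-cancellative}, if $B\Delta C\nsubseteq A_1\cup\dots\cup A_t$ for all distinct edges $A_1,\dots,A_t,B,C$;
\item {\it $m$-cover-free}, if $B\nsubseteq A_1\cup\dots\cup A_m$ for all distinct edges $A_1,\dots,A_m,B$.
\end{itemize}
The largest sizes of such $r$-graphs on $n$ vertices are denoted by $C_t(n,r)$ and $F_m(n,r)$. Throughout the paper, $t\ge2$ and $r$ are fixed, and we write
\begin{equation}\label{eq:par}
m=\lfloor t/2\rfloor+1,\qquad r=m(k-1)+s\quad\text{with }1\le s\le m .
\end{equation}
Thus $k=\lceil r/m\rceil$. We always assume that $r>m$, that is, $k\ge2$. The pair $(t,r)$ is called {\it divisible} if $t$ is even and $s=m$.

\subsection{Cancellative versus cover-free $r$-graphs}

\noindent Uniform cover-free families were studied by Erd\H{o}s, Frankl and F\"uredi \cite{EFF}, and their asymptotics were found by Frankl and F\"uredi \cite{FF}. Let $\mu(r,k,s)$ be the largest size of a $k$-graph on $r$ vertices without $s$ pairwise disjoint edges. Their result is that
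\begin{equation}\label{eq:FF}
F_m(n,r)=(1+o(1))\binom nk\Big/\omega,\qquad\text{where }\ \omega=\binom rk-\mu(r,k,s).
\end{equation}
When $s=m$, one has $\omega=\binom{r-1}{k-1}$.

The study of $t$-cancellative families with $t\ge2$ began with K\"orner and Sinaimeri \cite{KS} and F\"uredi \cite{Fu}. Shangguan and Tamo \cite{ST} proved that $C_t(n,r)=O(n^k)$, and that this order is attained for divisible pairs. Liu, Shangguan and Zhang \cite{LSZ,LSZc} then showed that
\begin{equation}\label{eq:LSZ}
C_t(n,r)=(1+o(1))\binom nk\Big/\binom{r-1}{k-1}=(1+o(1))F_m(n,r)\qquad\text{if $(t,r)$ is divisible.}
\end{equation}
In \cite{LSZ} they proved the same formula for $(m+1)$-union-free $r$-graphs with $m\mid r$, and in \cite{LSZu} they determined the union-free asymptotics for almost all parameters. One might therefore expect \eqref{eq:LSZ} to extend as well. Our first theorem shows that it does not extend to any other pair.

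\begin{theorem}\label{thm:gap}
If $(t,r)$ is not divisible, then
\[
\limsup_{n\to\infty}\frac{C_t(n,r)}{F_m(n,r)}\le 1-\frac1{2(4k\omega)^k}.
\]
Hence $C_t(n,r)=(1+o(1))F_m(n,r)$ if and only if $(t,r)$ is divisible.
\end{theorem}

\subsection{Algebraic cancellative $r$-graphs}

\noindent F\"uredi \cite{Fu} used polynomials over finite fields to prove that $C_2(n,2k)=\Theta(n^k)$, and conjectured that $C_2(n,2k-1)=o(n^k)$. To ask how far constructions of this kind can go, we use the notion of bounded complexity employed by Tao \cite{Tao}.

\begin{definition}\label{def:alg}
An $r$-graph is {\it $M$-algebraic} if, for some prime power $q$ and some $d\le M$, it is isomorphic to $\{\{v_1,\dots,v_r\}:(v_1,\dots,v_r)\in E\}$, where $E\subseteq(\F_q^d)^r$ consists of tuples with distinct entries and is defined by a first-order formula of length at most $M$ in the language of rings, with parameters from $\F_q$.
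\end{definition}

The definition allows polynomial equations of bounded degree with arbitrary (for example, random) coefficients, power residue conditions of bounded order, and field extensions of bounded degree. It also allows boundedly many unions, complements and projections. There is no restriction on the characteristic. Behrend-type sets are not covered.

Let $C_t^M(n,r)$ be the largest size of an $M$-algebraic $t$-cancellative $r$-graph with at most $n$ vertices.

\begin{theorem}\label{thm:alg}
For all $t\ge2$ and $r>m$, the following hold.
\begin{itemize}
\item[{\rm(i)}] If $(t,r)$ is divisible, then for every $\epsilon>0$ there is an $M$ such that, for all large $n$,
\[
C^M_t(n,r)\ge(1-\epsilon)\binom nk\Big/\binom{r-1}{k-1}.
\]
\item[{\rm(ii)}] If $(t,r)$ is not divisible, then $C^M_t(n,r)=O(n^{k-1/M})$ for every fixed $M$.
\end{itemize}
\end{theorem}

By \eqref{eq:LSZ}, the constant in (i) is best possible. The $r$-graphs in (i) are explicit: for fixed $\epsilon$, one linear formula describes them for all large $n$. Explicit constructions were asked for in \cite{LSZu} in the union-free setting. Part (ii) with $t=2$ gives F\"uredi's conjectured bound, with a power saving, for algebraic $r$-graphs. We stress that we do not determine the order of magnitude of the unrestricted function $C_t(n,r)$ for non-divisible pairs.

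\paragraph{Overview of the proofs.} Both upper bounds come from one configuration. Suppose that two edges $B,C$ share $k-1$ vertices. If $(t,r)$ is not divisible, then $B\Delta C$ can be split into at most $t$ sets of size at most $k$. Some of these sets mix vertices of $B$ with vertices of $C$, and not all of the mixed sets can lie in edges. Counting these uncovered sets proves Theorem~\ref{thm:gap}.

For Theorem~\ref{thm:alg}\,(ii), we solve the defining equations in power series and take $B$ and $C$ infinitesimally close to a generic edge. Hensel's lemma then extends all the mixed sets to edges at once, and the resulting configuration descends to the finite field. Passing to power series in this way is a standard device in the theory of large fields \cite{Pop}.

For Theorem~\ref{thm:alg}\,(i), we take one $r$-graph of constant size from \cite{LSZ} and replace each of its edges by a generic linear code. This extends the idea of F\"uredi's construction. Generic codes have been used in a similar spirit for list decoding \cite{BGM}.

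\paragraph{Organization.} Section~\ref{sec:lem} states the lemmas and Section~\ref{sec:prooflem} proves them. Theorems~\ref{thm:gap} and~\ref{thm:alg} are proved in Sections~\ref{sec:gap} and~\ref{sec:alg}. Section~\ref{sec:end} lists some questions.

\section{Definitions and lemmas}\label{sec:lem}

\noindent We write $[r]=\{1,\dots,r\}$. In a $t$-cancellative $r$-graph with at least $t+2$ edges, $B\Delta C$ cannot be covered by fewer than $t$ other edges either, since we may add further edges to the cover. We use this without comment.

The first lemma is the construction behind \eqref{eq:LSZ}.

\begin{lemma}[{\cite[Lemma 2.4 and Section 4.1]{LSZ}, \cite[Section 3.1]{LSZc}}]\label{lem:base}
Let $(t,r)$ be divisible and $\epsilon>0$. For every large $N$ there is a $t$-cancellative $r$-graph $\cG$ on $[N]$ with at least $(1-\epsilon)\binom Nk/\binom{r-1}{k-1}$ edges such that, for $2\le\ell\le t+2$, any $\ell$ distinct edges of $\cG$ span at least $\ell r-(\ell-1)k$ vertices.
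\end{lemma}

For vectors $g_1,\dots,g_r$ and $\alpha$ of length $k$ over a field, put
\[
w(\alpha)=\{(i,\langle\alpha,g_i\rangle):i\in[r]\},
\]
where $\langle\cdot,\cdot\rangle$ is the standard bilinear form.

\begin{lemma}\label{lem:code}
There are $g_1,\dots,g_r\in\mathbb Z^k$ such that, for every large prime $p$, every $0\le a\le t$ and all distinct $\beta,\gamma,\alpha_1,\dots,\alpha_a\in\F_p^k$,
\begin{equation}\label{eq:code}
\Big|\big(w(\beta)\Delta w(\gamma)\big)\setminus\bigcup_{j=1}^a w(\alpha_j)\Big|\ge 2r-(a+2)k+2 .
\end{equation}
In particular, taking $a=0$, we have $|w(\beta)\cap w(\gamma)|\le k-1$.
\end{lemma}

The last lemma describes algebraic $r$-graphs near a generic edge. If $B$ is an edge of an $r$-partite $r$-graph with parts $X_1,\dots,X_r$ and $S\subseteq[r]$, we write $B_S=B\cap\bigcup_{i\in S}X_i$. A {\it rank function} is a monotone submodular function $\rho:2^{[r]}\to\mathbb Z_{\ge0}$ with $\rho(\emptyset)=0$.

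\begin{lemma}\label{lem:local}
Let $\cH_1,\cH_2,\dots$ be $M$-algebraic $r$-graphs with $|\cH_j|\to\infty$, where $\cH_j$ is defined over $\F_{q_j}$ and has $n_j$ vertices. Then there are a nonempty $r$-partite $r$-graph $\cL$ (possibly infinite), a rank function $\rho$ with $D:=\max_i\rho(\{i\})\le M$, and a constant $c>0$ with the following properties.
\begin{itemize}
\item[{\rm(a)}] For infinitely many $j$, we have $|\cH_j|\le c^{-1}q_j^{\rho([r])}$ and $n_j\ge cq_j^D$.
\item[{\rm(b)}] Every finite subgraph of $\cL$ is isomorphic to a subgraph of some $\cH_j$.
\item[{\rm(c)}] If $P,Q\subseteq[r]$ are disjoint and $\rho(P\cup Q)=\rho(P)+\rho(Q)$, then for all $B,C\in\cL$ some edge of $\cL$ contains $B_P\cup C_Q$.
\item[{\rm(d)}] If $\rho(S)<\rho([r])$, then for every $B\in\cL$ infinitely many edges of $\cL$ contain $B_S$.
\end{itemize}
\end{lemma}

\section{Proofs of the lemmas}\label{sec:prooflem}

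\subsection{Proof of Lemma \ref{lem:code}}

\noindent We first prove \eqref{eq:code} over $\mathbb C$, for vectors $g_1,\dots,g_r$ whose $rk$ coordinates are algebraically independent over $\mathbb Q$. By translation we may assume that $\beta=0$. Let
\[
T=\{i\in[r]:\langle\gamma,g_i\rangle=0\},\qquad\text{so that}\qquad |w(0)\Delta w(\gamma)|=2r-2|T|.
\]
Let $\cX$ be a finite set of points of the projective space $\mathbb P^{k-1}(\mathbb C)$, all different from $[\gamma]$. Let $\lambda(\cX)$ be the number of lines through $[\gamma]$ that meet $\cX$. Let $d_i(\cX)$ be the minimum of $2$ and the number of $[x]\in\cX$ with $\langle x,g_i\rangle=0$.

\begin{claim}\label{cl:trdeg}
$|T|+\sum_{i\notin T}d_i(\cX)\le k-1+(k-2)\lambda(\cX)+|\cX|$.
\end{claim}

\begin{proof}
Let $L$ be the field generated by the ratios of the coordinates of $[\gamma]$ and of each point of $\cX$. The point $[\gamma]$ contributes at most $k-1$ to the transcendence degree of $L$. On each line through $[\gamma]$, the first point of $\cX$ contributes at most $k-1$ and every later point at most $1$. So the transcendence degree of $L$ is at most the right-hand side.

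Over $L$, the vector $g_i$ satisfies a nontrivial linear equation if $i\in T$, and $d_i(\cX)$ independent linear equations if $i\notin T$. Hence the transcendence degree of $L(g_1,\dots,g_r)$ over $L$ is at most $rk$ minus the left-hand side. Its transcendence degree over $\mathbb Q$ is at least $rk$, and the claim follows.
\end{proof}

If $\alpha_j$ is a multiple of $\gamma$, then $w(\alpha_j)$ is disjoint from $w(0)\Delta w(\gamma)$, because $\alpha_j\ne0,\gamma$. We discard such indices $j$. For the remaining ones, put
\[
\cP=\{[\alpha_j]\}_j,\qquad \cQ=\{[\alpha_j-\gamma]\}_j .
\]
The points $[\alpha_j]$ and $[\alpha_j-\gamma]$ are distinct and lie on one line through $[\gamma]$. A line that meets $\cP\cap\cQ$ therefore arises from at least two indices. It follows that
\begin{equation}\label{eq:lines}
\lambda(\cP\cup\cQ)+\lambda(\cP\cap\cQ)\le a,\qquad |\cP\cup\cQ|+|\cP\cap\cQ|\le2a .
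\end{equation}

Let $i\notin T$. The vertex $(i,0)$ lies in some $w(\alpha_j)$ exactly when $d_i(\cP)>0$, and the vertex $(i,\langle\gamma,g_i\rangle)$ does so exactly when $d_i(\cQ)>0$. If both happen, then either $d_i(\cP\cup\cQ)=2$, or $d_i(\cP\cup\cQ)=d_i(\cP\cap\cQ)=1$. So at most $d_i(\cP\cup\cQ)+d_i(\cP\cap\cQ)$ of these two vertices are covered.

Let $z$ be the total number of covered vertices of $w(0)\Delta w(\gamma)$. Adding Claim~\ref{cl:trdeg} for $\cP\cup\cQ$ and for $\cP\cap\cQ$, and using \eqref{eq:lines}, we obtain
\[
2|T|+z\le2(k-1)+(k-2)a+2a=(a+2)k-2 .
\]
This is \eqref{eq:code}.

It remains to specialize the $g_i$. By quantifier elimination in $\mathbb C$, the tuples $(g_1,\dots,g_r)\in\mathbb C^{rk}$ for which \eqref{eq:code} can fail form a Boolean combination of zero sets of integer polynomials. This set contains no tuple with algebraically independent coordinates, so it lies in the zero set of a nonzero polynomial. Choose an integer tuple outside it. For this tuple, the assertion \eqref{eq:code} is a first-order sentence that holds in $\mathbb C$. It therefore holds in $\overline{\F}_p$ for all large $p$, and in particular for vectors over $\F_p$. \qed

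\subsection{Proof of Lemma \ref{lem:local}}

\noindent We need three standard facts. The {\it dimension} of a subset of $\F^N$ is the dimension of its Zariski closure.

\begin{fact}\label{fact}
Let $\F$ be a nonprincipal ultraproduct of finite fields $\F_{q_j}$ with $q_j\to\infty$.
\begin{itemize}
\item[{\rm(i)}] $\F$ is perfect and pseudo algebraically closed {\rm\cite{Ax}}. Consequently, a finite system of polynomial equations and inequations over $\F$ that is solvable in a regular extension of $\F$ is solvable in $\F$ {\rm\cite[Chapter 11]{FJ}}.
\item[{\rm(ii)}] Every subset of $\F^N$ definable with parameters is a coordinate projection of the zero set, in some $\F^{N'}$, of finitely many polynomials over $\F$ {\rm\cite{CDM}}.
\item[{\rm(iii)}] Let nonempty sets $Y_j\subseteq\F_{q_j}^N$ be defined by one formula with varying parameters, and let their ultraproduct have dimension $\delta$. Then there is $c>0$ such that $cq_j^\delta\le|Y_j|\le c^{-1}q_j^\delta$ for all $j$ in some member of the ultrafilter {\rm\cite{CDM}}.
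\end{itemize}
\end{fact}

After passing to a subsequence, we may assume that the sets $E_j\subseteq(\F_{q_j}^d)^r$ defining $\cH_j$ have the same $d$ and the same formula. Since $|\cH_j|\to\infty$, we have $q_j\to\infty$. Let $\F$ and $E\subseteq(\F^d)^r$ be the ultraproducts.

By Fact~\ref{fact}\,(ii), $E$ is the projection of a Zariski closed set $Z\subseteq\F^N$. Choose an irreducible component $W\subseteq\F^N$ of $Z$ whose projection has the same dimension as $E$. Let $R=\F[x_1,\dots,x_N]$ be the ring of polynomial functions on $W$, where the $x_l$ are the coordinate functions. This ring is a domain. Let $v_i$ be the tuple of the $d$ coordinate functions that form the $i$th vertex, and define
\[
\rho(S)=\operatorname{trdeg}_{\F}\F(v_i:i\in S).
\]
This is a rank function, and $D\le d\le M$. The set $E$ has dimension $\rho([r])$, and its projection to the $i$th vertex has dimension at least $\rho(\{i\})$. Fact~\ref{fact}\,(iii) now gives (a).

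Let $\K=\bigcup_{e\ge1}\F((\xi^{1/e}))$ be the field of Puiseux series. Let $\cO=\bigcup_{e\ge1}\F[[\xi^{1/e}]]$, with maximal ideal $\mathfrak m$. The field $\F$ is perfect and algebraically closed in $\K$, so $\K/\F$ is regular. If the characteristic is $p>0$, then $z\mapsto z^p$ is an automorphism of $\cO$. For $a\in W$, let $\Omega_a$ be the set of $\F$-algebra homomorphisms $\varphi:R\to\cO$ with
\[
\varphi(z)\equiv z(a)\pmod{\mathfrak m}\qquad\text{for all }z\in R .
\]
For $I\subseteq[N]$ we write $x_I=(x_l)_{l\in I}$.

\begin{claim}\label{cl:hensel}
There is a point $a\in W$ with the following properties.
\begin{itemize}
\item[{\rm(A)}] If $x_l$ is algebraic over $\F(x_I)$, then any two members of $\Omega_a$ that agree on $x_I$ agree on $x_l$.
\item[{\rm(B)}] If $x_I$ is algebraically independent, then for every $b\in\cO^I$ with $b\equiv x_I(a)\pmod{\mathfrak m}$ there is $\varphi\in\Omega_a$ with $\varphi(x_I)=b$.
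\end{itemize}
\end{claim}

\begin{proof}
There are finitely many choices of $I$ and $l$, and $R$ is a domain. So it suffices to show that each instance of (A) or (B) holds at every point $a$ where certain nonzero elements of $R$ do not vanish. Below, $\ell$ is a sufficiently large power of the characteristic, and $\ell=1$ in characteristic zero.

For (A), the element $x_l^\ell$ is separable over $\F(x_I)$. Hence there is a polynomial $f(X_I,Y)$ over $\F$ with $f(x_I,x_l^\ell)=0$ and $g:=\frac{\partial f}{\partial Y}(x_I,x_l^\ell)\ne0$. Suppose that $g(a)\ne0$, and let $\varphi,\varphi'\in\Omega_a$ agree on $x_I$. Put $y=\varphi(x_l)^\ell$ and $y'=\varphi'(x_l)^\ell$. Then
\[
0=f(\varphi(x_I),y)-f(\varphi(x_I),y')=(y-y')u
\]
for some $u\in\cO$ with $u\equiv g(a)\pmod{\mathfrak m}$. Thus $y=y'$, and so $\varphi(x_l)=\varphi'(x_l)$.

For (B), we may enlarge $I$ so that $x_I$ is a transcendence basis. The field $\F(x_I,x_1^\ell,\dots,x_N^\ell)$ is then a finite separable extension of $\F(x_I)$. It has a primitive element $\theta$, which we may take in $R$ after clearing denominators. Let $f$ be the monic minimal polynomial of $\theta$. Choose a nonzero $h\in\F[x_I]$ such that $f$ has coefficients in $\F[x_I,1/h]$ and all the $x_l^\ell$ lie in
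\[
R_0:=\F[x_I,1/h][\theta]\cong\F[x_I,1/h][Y]/(f).
\]
Suppose that neither $h$ nor the nonzero element $f'(\theta)\in R[1/h]$ vanishes at $a$.

Substitute $b$ for $x_I$ in $f$. This gives a monic polynomial over $\cO$ whose reduction has the simple root $\theta(a)$. By Hensel's lemma this root lifts to $\cO$. We obtain an $\F$-algebra homomorphism $\psi:R_0\to\cO$ that sends $x_I$ to $b$ and reduces to evaluation at $a$. Since $z^\ell\in R_0$ for all $z\in R$, we can define $\varphi(z)=\psi(z^\ell)^{1/\ell}$. Then $\varphi\in\Omega_a$ and $\varphi(x_I)=b$.
\end{proof}

Fix such a point $a$, and let
\[
\cL=\big\{\{\varphi(v_1),\dots,\varphi(v_r)\}:\varphi\in\Omega_a\big\},\qquad X_i=\{\varphi(v_i):\varphi\in\Omega_a\}.
\]
The vectors $v_1(a),\dots,v_r(a)$ are distinct, so the $X_i$ are disjoint. Evaluation at $a$ belongs to $\Omega_a$, so $\cL$ is a nonempty $r$-partite $r$-graph.

For (b), a finite subgraph of $\cL$ is given by finitely many solutions over $\K$ of the equations of $Z$. Its isomorphism type is determined by which of their coordinates are equal. By Fact~\ref{fact}\,(i), there are points of $Z$ with the same equalities and inequalities among their coordinates. Their projections lie in $E$, and by {\L}o\'s's theorem the same pattern occurs in some $E_j$.

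For (c), let $B$ and $C$ come from $\varphi_B$ and $\varphi_C$. Among the coordinates of $(v_i)_{i\in P}$ choose a maximal algebraically independent tuple $x_I$, and choose $x_J$ likewise for $Q$. The field $\F(v_i:i\in P\cup Q)$ is algebraic over $\F(x_{I\cup J})$ and has transcendence degree $|I|+|J|$. So $x_{I\cup J}$ is algebraically independent. By (B), some $\varphi\in\Omega_a$ agrees with $\varphi_B$ on $x_I$ and with $\varphi_C$ on $x_J$. By (A), its edge contains $B_P\cup C_Q$.

For (d), choose $x_I$ in the same way for $S$. Some coordinate $x_l$ of some $v_i$ is transcendental over $\F(x_I)$. By (B), the members of $\Omega_a$ that agree with $\varphi_B$ on $x_I$ take infinitely many values on $x_l$. By (A), all their edges contain $B_S$. \qed

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

\noindent Let $(t,r)$ be non-divisible, and let $\cH$ be a $t$-cancellative $r$-graph on $[n]$ with at least $t+2$ edges. As in \cite{EFF,FF}, a subset of an edge is {\it own} if no other edge contains it. Otherwise we call it {\it shared}.

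Given distinct edges $B,C$, call a set $S$ {\it harmless} if $S\cap(B\Delta C)$ is contained in an edge other than $B$ and $C$. Then
\begin{equation}\label{eq:harmless}
B\Delta C\text{ cannot be covered by at most $t$ harmless sets.}
\end{equation}
A shared subset of $B$ is harmless, since it lies either in a third edge or in $B\cap C$. The same holds for shared subsets of $C$.

Let $\cH'$ consist of the edges with no own $(k-1)$-subset. Then $|\cH\setminus\cH'|\le\binom n{k-1}$. We say that $B\in\cH'$ {\it marks} a $k$-subset $K\subseteq B$ if $K$ is own, or if $B\setminus K$ is a union of $m-1$ shared sets. The next claim is a form of the counting argument in \cite{LSZ}.

\begin{claim}\label{cl:mark}
No $k$-set is marked twice, and every $B\in\cH'$ marks at least $\omega$ sets.
\end{claim}

\begin{proof}
If distinct edges $B,C$ mark $K$, then $K$ is not own. Hence $B\Delta C$ is covered by $2m-2\le t$ shared subsets of $B$ and $C$, contrary to \eqref{eq:harmless}.

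Suppose that $B$ has pairwise disjoint $k$-subsets $K_1,\dots,K_s$ that it does not mark. These sets are shared. The other $(m-s)(k-1)$ vertices of $B$ split into $m-s$ sets of size $k-1$, which are also shared. So $B$ marks $K_1$, a contradiction. Thus at most $\mu(r,k,s)$ of the $k$-subsets of $B$ are not marked by $B$.
\end{proof}

Call $B\in\cH'$ {\it tight} if it has $s-1$ pairwise disjoint shared $k$-subsets. If $B$ is not tight, then $s\ge2$, and $B$ has at least
\[
\binom rk-\mu(r,k,s-1)\ge\omega+1
\]
own $k$-subsets. The inequality holds because $r\ge sk$, so a $k$-graph on $r$ vertices without $s-1$ disjoint edges is not complete, and adding one edge to it cannot create $s$ disjoint edges.

Suppose that $\cH'$ has $\tau\binom nk$ tight edges and $\sigma\binom nk$ other edges. By Claim~\ref{cl:mark}, $\tau\le1$.

\begin{claim}\label{cl:uncovered}
At least $\big(\frac12(\tau/k)^k-o(1)\big)\binom nk$ of the $k$-subsets of $[n]$ lie in no edge of $\cH$.
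\end{claim}

\begin{proof}
Partition each tight edge $B$ into $s-1$ shared $k$-sets, $m-s+1$ sets of size $k-1$, and one vertex $y_B$. Let $T_B$ be one of the $(k-1)$-sets. Then $B$ marks $T_B\cup\{y_B\}$, so the pair $(T_B,y_B)$ determines $B$. For a $(k-1)$-set $T$, let $d(T)$ be the number of tight edges with $T_B=T$. The average of $d(T)$ is $\bar d=\tau(n-k+1)/k$.

\paragraph{Case 1: $s<m$.} Let $P_B$ be a second $(k-1)$-set in the partition of $B$. As before, $(P_B,y_B)$ determines $B$. Let $B\ne C$ be tight with $T_B=T_C$. Then $B\Delta C$ is covered by $2m-4$ shared sets together with
\[
P_B\cup\{y_C\}\qquad\text{and}\qquad P_C\cup\{y_B\}.
\]
If $P_B\cup\{y_C\}$ lies in an edge $A$, then it is harmless. This is clear if $A\ne B,C$. If $A=B$, then $y_C\notin B\Delta C$, and $P_B$ is shared. If $A=C$, then $P_B$ is disjoint from $B\Delta C$, and $\{y_C\}$ is shared. The same applies to $P_C\cup\{y_B\}$. By \eqref{eq:harmless}, one of the two sets lies in no edge. In particular, that set has size $k$.

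A given $k$-set has the form $P_B\cup\{y_C\}$ with $T_B=T_C$ for at most $kn$ pairs $(B,C)$. Indeed, the choices of $y_C$ and $y_B$ determine first $B$ and then $C$. By convexity, the number of $k$-sets in no edge is at least
\[
\frac1{kn}\sum_T\binom{d(T)}2\ge\frac{\bar d-1}{2kn}\,\tau\binom nk=\Big(\frac{\tau^2}{2k^2}-o(1)\Big)\binom nk .
\]

\paragraph{Case 2: $s=m$.} Since $(t,r)$ is not divisible, $t=2m-1$. Let $B\ne C$ be tight with $T_B=T_C$. Then $B\Delta C$ is covered by $2m-2$ shared sets and the pair $\{y_B,y_C\}$. As in Case 1, this pair would be harmless if it lay in an edge. So it lies in no edge.

Choose $T$ with $d(T)\ge\bar d$. No edge contains two of the $d(T)$ vertices $y_B$ with $T_B=T$. This gives $\binom{d(T)}k\ge((\tau/k)^k-o(1))\binom nk$ sets of size $k$ in no edge.
\end{proof}

Counting the marked $k$-sets and the $k$-sets that lie in no edge, we obtain
\[
\omega(\tau+\sigma)+\sigma+\tfrac12(\tau/k)^k\le1+o(1).
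\]
If $\tau$ and $\sigma$ are both less than $1/(4\omega)$, then $\omega(\tau+\sigma)<1/2$. Otherwise $\sigma+\frac12(\tau/k)^k\ge\frac12(4k\omega)^{-k}$. In both cases,
\[
|\cH|\le(\tau+\sigma+o(1))\binom nk\le\Big(1-\frac1{2(4k\omega)^k}+o(1)\Big)\binom nk\Big/\omega .
\]
Together with \eqref{eq:FF} and \eqref{eq:LSZ}, this proves the theorem. \qed

\section{Proof of Theorem \ref{thm:alg}}\label{sec:alg}

\subsection{The lower bound}

\noindent Let $(t,r)$ be divisible, so that $2r=(t+2)k$.

\begin{construction}\label{con}
Let $\cG$ be an $r$-graph on $[N]$ given by Lemma~\ref{lem:base}, with at least $t+2$ edges. Let $g_1,\dots,g_r$ be given by Lemma~\ref{lem:code}, and let $p>N$ be a large prime. The $r$-graph $\cH(\cG,p)$ has vertex set $[N]\times\F_p$. For every $G=\{u_1<\dots<u_r\}\in\cG$ and every $\alpha\in\F_p^k$, it has the edge
\[
\{(u_i,\langle\alpha,g_i\rangle):i\in[r]\}.
\]
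We call $G$ the {\it type} of this edge.
\end{construction}

\begin{lemma}\label{lem:lift}
$\cH(\cG,p)$ is $t$-cancellative.
\end{lemma}

\begin{proof}
Suppose that $B\Delta C\subseteq A_1\cup\dots\cup A_t$ for distinct edges, and let $G$ and $G'$ be the types of $B$ and $C$. By Lemma~\ref{lem:base} with $\ell=2$, distinct edges of $\cG$ have at most $k$ common vertices.

\paragraph{Case 1: $G=G'$.} Suppose that exactly $a$ of the $A_j$ have type $G$. By \eqref{eq:code}, they leave at least $2r-(a+2)k+2=(t-a)k+2$ vertices of $B\Delta C$ uncovered. Each of the other $t-a$ edges has at most $k$ vertices in $G\times\F_p$. This is a contradiction.

\paragraph{Case 2: $G\ne G'$.} Let $b$ be the number of $A_j$ of type $G$ or $G'$, and let $G_1,\dots,G_a$ be the distinct types of the other $A_j$. Thus $a+b\le t$.

For each $u\in G\Delta G'$, exactly one vertex of $B\Delta C$ has first coordinate $u$. An edge $A_j$ of type $G$ can contain such a vertex only if that vertex lies in $B$, and $|A_j\cap B|\le k-1$ by Lemma~\ref{lem:code}. The same holds for $G'$ and $C$. Hence $G_1,\dots,G_a$ cover all but at most $b(k-1)$ elements of $G\Delta G'$. Since $\cG$ is $t$-cancellative, $b\ge1$. Therefore
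\[
|G\cup G'\cup G_1\cup\dots\cup G_a|\le ar+k+b(k-1)<ar+(t-a+1)k=(a+2)r-(a+1)k .
\]
This contradicts Lemma~\ref{lem:base} with $\ell=a+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}\,(i)]
By Lemma~\ref{lem:base}, we can fix $N$ and $\cG$ so that
\[
\frac{|\cG|}{N^k}\ge\frac{1-\epsilon/2}{k!\binom{r-1}{k-1}} .
\]
Regard $[N]\times\F_p$ as a subset of $\F_p^2$. Then $\cH(\cG,p)$ is defined by a union of $|\cG|$ affine subspaces of $(\F_p^2)^r$, so it is $M$-algebraic for some $M$ independent of $p$. Let $p$ be the largest prime not exceeding $n/N$, so that $p=(1-o(1))n/N$. Then $\cH(\cG,p)$ has at most $n$ vertices and
\[
|\cG|p^k\ge(1-\epsilon)\binom nk\Big/\binom{r-1}{k-1}
\]
edges for large $n$. It is $t$-cancellative by Lemma~\ref{lem:lift}.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:alg}\,(ii)]
Let $(t,r)$ be non-divisible. If the assertion fails, then there are $M$-algebraic $t$-cancellative $r$-graphs $\cH_j$ on $n_j$ vertices with $|\cH_j|/n_j^{k-1/M}\to\infty$. Let $\cL$, $\rho$ and $D$ be given by Lemma~\ref{lem:local}. By (a), $\rho([r])>D(k-1/M)\ge kD-1$. So $\rho([r])$ is positive, $D\ge1$, and
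\begin{equation}\label{eq:rank}
\rho([r])\ge kD .
\end{equation}
By (b), $\cL$ is $t$-cancellative. By (d) with $S=\emptyset$, it is infinite.

Call $S\subseteq[r]$ {\it small} if $\rho(S)<\rho([r])$. Since $\rho(S)\le|S|D$, all sets of size at most $k-1$ are small. Call a $k$-set a {\it basis} if it is not small. If $K$ is a basis and $S\subseteq K$, then \eqref{eq:rank} gives
\[
kD\le\rho(K)\le\rho(S)+(k-|S|)D,
\]
and hence $\rho(S)=|S|D$.

Let $B,C$ be distinct edges of $\cL$, and define harmless sets as in Section~\ref{sec:gap}, so that \eqref{eq:harmless} holds in $\cL$. We make three observations.
\begin{itemize}
\item[(1)] {\it If $S$ is small, then $B_S$ and $C_S$ are harmless.} This follows from (d).
\item[(2)] {\it If $P,Q$ are disjoint nonempty subsets of a basis, then $B_P\cup C_Q$ is harmless.} By (c), some edge $A$ contains this set, and we are done unless $A\in\{B,C\}$. If $A=B$, then $C_Q$ is disjoint from $B\Delta C$, and (1) applies to $P$ because $|P|\le k-1$. The case $A=C$ is symmetric.
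\item[(3)] {\it If $|K|\le k$, then $B_K\cup C_K$ is a union of two harmless sets.} If $K$ is small, use (1). Otherwise $K$ is a basis. Split it into nonempty sets $P,Q$, and apply (2) to $B_P\cup C_Q$ and $B_Q\cup C_P$.
\end{itemize}
In each case below we choose a small set $T$, and then use (d) to choose distinct $B,C\in\cL$ with $B_T=C_T$.

\paragraph{Case 1: $r<mk$.} Take any $T$ of size $k-1$. The set $[r]\setminus T$ has at most $(m-1)k$ elements, so it splits into $m-1$ sets of size at most $k$. By (3), $B\Delta C$ is covered by $2m-2\le t$ harmless sets.

\paragraph{Case 2: $r=mk$ and some $k$-set is small.} Take this set as $T$. Again $[r]\setminus T$ splits into $m-1$ sets of size $k$, and (3) gives a cover by $2m-2$ harmless sets.

\paragraph{Case 3: $r=mk$ and every $k$-set is a basis.} Since $(t,r)$ is not divisible, $t=2m-1$. Take any $T$ of size $k-1$, and split $[r]\setminus T$ into $m-2$ sets of size $k$ and one set $K$ of size $k+1\ge3$. Partition $K$ into nonempty sets $K_1,K_2,K_3$. The union of any two of them has at most $k$ elements, so it lies in a basis. By (2), the sets
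\[
B_{K_1}\cup C_{K_2},\qquad B_{K_2}\cup C_{K_3},\qquad B_{K_3}\cup C_{K_1}
\]
are harmless, and they cover $B_K\cup C_K$. Together with (3), this covers $B\Delta C$ by $2(m-2)+3=t$ harmless sets.

\medskip
Each case contradicts \eqref{eq:harmless}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\noindent For $t\ge2$ and $r>m$, we have shown that the following are equivalent: $(t,r)$ is divisible; $C_t(n,r)$ is asymptotic to $F_m(n,r)$; and there are algebraic $t$-cancellative $r$-graphs of bounded complexity with $\Omega(n^k)$ edges.

For non-divisible pairs, our results do not decide whether $C_t(n,r)/n^k$ converges, or whether it tends to zero. They show that any construction with $\Omega(n^k)$ edges must have unbounded complexity. The smallest case, $C_2(n,3)$, is equivalent to the $(7,4)$-problem \cite{Fu}.

It would also be interesting to know whether the saving $1/M$ in Theorem~\ref{thm:alg}\,(ii) can be replaced by a constant depending only on $t$ and $r$. For $t=r=3$ this is close to the algebraic case of a conjecture of Gowers and Long on the $(9,5)$-problem; see \cite{MN} for that conjecture and for recent constructions.

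{\small
\begin{thebibliography}{99}

\bibitem{Ax} J.~Ax. The elementary theory of finite fields. {\it Ann. of Math.} 88 (1968), 239--271.

\bibitem{BGM} J.~Brakensiek, S.~Gopi, and V.~Makam. Generic Reed--Solomon codes achieve list-decoding capacity. In {\it Proc. 55th ACM Symposium on Theory of Computing}, 2023.

\bibitem{CDM} Z.~Chatzidakis, L.~van den Dries, and A.~Macintyre. Definable sets over finite fields. {\it J. Reine Angew. Math.} 427 (1992), 107--135.

\bibitem{EFF} P.~Erd\H{o}s, P.~Frankl, and Z.~F\"uredi. Families of finite sets in which no set is covered by the union of $r$ others. {\it Israel J. Math.} 51 (1985), 79--89.

\bibitem{FF} P.~Frankl and Z.~F\"uredi. Colored packing of sets. {\it Ann. Discrete Math.} 34 (1987), 165--177.

\bibitem{FJ} M.~D.~Fried and M.~Jarden. {\it Field Arithmetic}. Third edition, Springer, 2008.

\bibitem{Fu} Z.~F\"uredi. 2-cancellative hypergraphs and codes. {\it Combin. Probab. Comput.} 21 (2012), 159--177.

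\bibitem{KS} J.~K\"orner and B.~Sinaimeri. On cancellative set families. {\it Combin. Probab. Comput.} 16 (2007), 767--773.

\bibitem{LSZ} M.~Liu, C.~Shangguan, and C.~Zhang. Asymptotically sharp bounds for cancellative and union-free hypergraphs. arXiv preprint, November 2024.

\bibitem{LSZc} M.~Liu, C.~Shangguan, and C.~Zhang. Extremal problems for cancellative and locally thin hypergraphs. arXiv:2609.08858.

\bibitem{LSZu} M.~Liu, C.~Shangguan, and C.~Zhang. Sharp asymptotic bounds for uniform union-free hypergraphs. arXiv:2605.11949.

\bibitem{MN} B.~M\'oricz and Z.~L.~Nagy. Linear hypergraphs without triangles and wickets via finite geometry. arXiv:2612.50041.

\bibitem{Pop} F.~Pop. Embedding problems over large fields. {\it Ann. of Math.} 144 (1996), 1--34.

\bibitem{ST} C.~Shangguan and I.~Tamo. New Tur\'an exponents for two extremal hypergraph problems. {\it SIAM J. Discrete Math.} 34 (2020), 2338--2345.

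\bibitem{Tao} T.~Tao. Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets. {\it Contrib. Discrete Math.} 10 (2015), 22--98.

\end{thebibliography}}

\end{document}
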